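# THRESHOLD OF CHAOS IN THE HÉNON–HEILES EQUATIONS FOR COUPLED UPPER-HYBRID AND MAGNETOACOUSTIC WAVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the generalized Hénon–Heiles equations for stationary upper-hybrid and magnetoacoustic waves have positive topological entropy. For positive group dispersion, where the kinetic energy is indefinite, this happens exactly when a bounded wave with nonzero electric field exists. For negative group dispersion the same holds, apart from the known integrable cases, outside one bounded region of the parameter plane, which is left undecided. The thresholds are given explicitly in terms of the plasma parameters.

## 1. Introduction

Rao [1] showed that the stationary Schrödinger–Boussinesq (or K–dV) equations [2] for upper-hybrid waves with negative group dispersion form a generalized Hénon–Heiles system [3]. He expressed its three known integrable cases [4] in plasma parameters. Whether other cases exist, and what happens for positive dispersion, was left open.

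For meromorphic integrals these questions have since been answered: there are no further cases [5–8], and positive dispersion reduces to the usual system by an imaginary scaling. Such theorems do not tell whether any real wave is chaotic. Real chaos is known near a homoclinic loop to a saddle-centre when the linearized scattering along the loop has nonzero reflection [9–12]. With a higher-order Melnikov method, Yagasaki [13] completed the classification for the one-parameter family with equal linear frequencies. Near a saddle with real eigenvalues, chaos is known under hypotheses on the number, directions and nondegeneracy of the loops [14,15]. A single loop in an invariant plane does not suffice [16].

Here we treat the full two-parameter family, which takes the form

$$n''=4n-6n^2-w^2,\qquad w''=(s-gn)\,w. \tag{1}$$

Negative dispersion gives $g>0$ and positive dispersion gives $g<0$. Write $g=\ell(\ell+1)$, with $\ell>0$ when $g>0$, and set

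$$s_*=0\quad(g<0),\qquad s_*=\tfrac23 g\quad(0<g\le6),\qquad s_*=\ell^2\quad(g\ge6).$$

We call Eqs. (1) *chaotic* if some energy level contains a compact invariant set of positive topological entropy. We prove the following.

**(I)** *A solution bounded on the whole line with $w\not\equiv0$ exists if and only if $s<s_*$. There is no chaos for $s\ge s_*$.*

**(II)** *For $g>0$ the system is chaotic whenever $s<\ell^2$, apart from the integrable cases $g=2$ and $(g,s)=(12,4)$.*

**(III)** *For $g<0$ the system is chaotic whenever $s<0$.*

The classification is thus complete for $g<0$ and for $g\ge6$. Only the region $0<g<6$, $\ell^2\le s<2g/3$ is undecided.

The equal-frequency family of Ref. [13] is the line $s=2g/3-4$. The case $s<0$ with non-integer $\ell$ is essentially contained in Refs. [9–12]. The new parts are the sharp threshold, the range $0\le s<\ell^2$ including all resonances and tangencies, and the reflectionless cases $\ell=2,3,\dots$ at every frequency.

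## 2. Governing Equations

The field amplitude $E$ and the density perturbation $N$ obey [1]

$$E_{\xi\xi}=pAE-2DEN,\qquad N_{\xi\xi}=-BN+pCN^2+pDE^2, \tag{2}$$

where $C,D>0$ and $p=\pm1$ is the sign of the group dispersion. If $B=0$, then $pN$ is convex and only the zero solution is bounded. For $B\ne0$, let $B_+=\max(B,0)$ and put

$$x=\tfrac12|B|^{1/2}\xi,\qquad N=p\,\frac{2B_+-3|B|n}{2C},\qquad E=|B|\Big(\frac{3}{8CD}\Big)^{1/2}w .$$

This gives Eqs. (1) with

$$g=-\frac{12pD}{C},\qquad s=\frac{4p}{|B|}\Big(A-\frac{2DB_+}{C}\Big). \tag{3}$$

The conserved energy is

$$H=\tfrac12n'^2-2n^2+2n^3+nw^2+(w'^2-sw^2)/g . \tag{4}$$

The system is reversible and is symmetric under $w\to-w$. The invariant plane $w=w'=0$ contains the homoclinic loop $\Gamma_0$ given by $n_0=\operatorname{sech}^2x$. We use the notation

$$\kappa=\sqrt s,\qquad y=\tanh x,\qquad q=s-gn_0,\qquad L=-\partial_x^2+4-12n_0 .$$

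We first prove the necessity in (I). For a bounded solution with $w\not\equiv0$, $n$ is the convolution of $6n^2+w^2$ with $\frac14e^{-2|x|}$. Hence $n>0$ and $|n'|<2n$. If $g<0$ and $s\ge0$, then $w^2$ is convex and nonconstant, which is impossible.

For $g>0$ we use the identity

$$(n'^2-4n^2+4n^3)'=-2n'w^2. \tag{5}$$

Suppose the bracket is positive somewhere. After a small shift and a reversal of $x$ if necessary, $n'>0$ there. Going backwards, the bracket does not decrease, and $n'$ stays above a positive constant (note that $n''<0$ for $n>2/3$). This contradicts $n>0$. Thus $n'^2\le4n^2(1-n)$.

Take $\mu=g/6$ for $g\le6$ and $\mu=\ell/2$ for $g\ge6$. In both cases

$$\frac{(n^\mu)''}{n^\mu}=\mu\Big(4-6n-\frac{w^2}{n}\Big)+\mu(\mu-1)\frac{n'^2}{n^2}\le s_*-gn-\mu\frac{w^2}{n}.$$

For $s\ge s_*$, Picone's identity gives

$$\Big(ww'-\mu\frac{n'}{n}w^2\Big)'\ge\Big(w'-\mu\frac{n'}{n}w\Big)^2+\mu\frac{w^4}{n}.$$

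The bracket on the left is bounded, so $\int w^4dx<\infty$ and $w\to0$ at both ends. The bracket is then nondecreasing with zero limits, which forces $w\equiv0$.

For $s\ge s_*$ all compact invariant sets therefore lie in the invariant plane, where the entropy is zero. Conversely, for $0<s<2g/3$ there are equilibria with $n=s/g$ and $w\ne0$. The other bounded solutions asserted in (I) are supplied by Section 3(A) and by (II).

## 3. Reduction to a splitting condition

On the section $\Sigma=\{n'=0\}$ near the crest of $\Gamma_0$ we use the coordinates $z=(w,w')$ and $h=H$. A bar denotes reversal, so $\bar z=(w,-w')$. We shall construct a continuous function $G(z,\omega)$, even in $z$ and zero at $z=0$, where $\omega$ ranges over a small closed interval $\Omega$.

Let $(\rho,\tau)$ denote either $(w,w')$ or $(w',w)$. A *wedge* is a set $0<\tau\le\tau_0$, $|\rho|\le\rho_0(\tau)$, where $\rho_0$ is positive and continuous and tends to zero with $\tau$. We show that the following condition implies chaos.

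**(S)** *On some wedge $G$ has a fixed nonzero sign, and $G(z,\omega)\ne G(\bar z,\omega')$ for all $z$ on the edge $\rho=\rho_0(\tau)$ and all $\omega,\omega'\in\Omega$.*

By symmetry, $G(z,\omega)-G(\bar z,\omega')$ then has opposite signs on the two edges. The condition persists when $\tau_0$ and $\Omega$ are reduced.

### (A) Non-hyperbolic origin ($s<0$, or $s=0<g$)

The origin has a two-dimensional centre manifold. For $s<0$, the restriction of $H$ to it has the definite quadratic part $(w'^2-sw^2)/g$. For $s=0$ the manifold is $n=w^2/4+w'^2/8+\dots$, and on it $H=(w'^2/g+w^4/8)(1+o(1))$.

In both cases the manifold is filled with periodic orbits, one for each small $h$ of the sign of $g$. Each is hyperbolic within its energy level.

The centre-stable manifold meets $\Sigma$ in the graph $h=S(z)$ of an even function, as smooth as we wish. We put $G=S$. The stable and unstable manifolds of the periodic orbit of energy $h$ meet $\Sigma$ in the analytic curves $S(z)=h$ and $S(\bar z)=h$.

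In this case our wedge will be a sector on which the quadratic part of $S$ does not vanish. Both curves are then radial graphs, and by (S) they cross. Burns and Weiss [17] proved that a topological crossing of the stable and unstable manifolds of a hyperbolic periodic point, transversal or not, implies positive entropy.

### (B) Hyperbolic origin ($g>0$, $0<\kappa<\ell$)

*Passage near the origin.* By the equivariant Sternberg theorem [18], a smooth vector field near a hyperbolic zero is conjugate to a resonant polynomial normal form. The conjugacy can be taken of any prescribed finite smoothness and commuting with a given compact linear symmetry group.

We thus have coordinates $X=(u,U,v,V)$ with $w=u+v+\dots$ and $n=U+V+\dots$, in which

$$X'=JX+\mathcal N(X),\qquad J=\operatorname{diag}(\kappa,2,-\kappa,-2),\qquad H=-\frac{4s}{g}uv-8UV+O(|X|^3). \tag{6}$$

The fields $JX$ and $\mathcal N$ commute, and the symmetry changes the signs of $u$ and $v$.

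Put $r=2/\kappa$. On the unstable manifold $W^u=\{v=V=0\}$ the equations are $u'=\kappa u$ and $U'=2U+cu^r$, where $c=0$ unless $r$ is an even integer. Its orbits with $u\neq0$ are labelled by the sign of $u$ and a real number $\omega$:

$$U=F_\omega(u)\equiv|u|^r\Big(\omega+\frac c\kappa\ln|u|\Big). \tag{7}$$

We need the following *passage property*. Suppose an initial point satisfies Eq. (7) with $u\to0$, $u\neq0$, while $(v,V)$ lies in a fixed small ball. Then its orbit leaves the origin within $o(1)$ of the corresponding orbit of $W^u$, uniformly for bounded $\omega$.

To prove this, fix a small $\delta$, define $T$ by $|u(0)|e^{\kappa T}=\delta$, and let $\mu=\min(\kappa,2)$. The point $X(T)$ is obtained by following $\mathcal N$ for time $T$ from $e^{TJ}X(0)$. That starting point has $|u|=\delta$, $U=O(T)$ and $v,V=O(e^{-\mu T})$.

By resonance and parity, the only possible term of the stable components of $\mathcal N$ that is linear in $(v,V)$ is a term $u^iV$ in the $v$ equation. Suppose $u=O(1)$, $U=O(T)$ and $|v|+|V|\le e^{-3\mu T/4}$ up to some time. Integration then gives $V=O(e^{-\mu T})$ and $v=O(Te^{-\mu T})$, and $(u,U)$ differs from its motion at $v=V=0$ by at most a power of $T$ times $e^{-\mu T}$. The bounds therefore persist up to time $T$. The true orbit stays in the chart, since its stable components contract. This proves the property.

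*A solitary wave.* Consider the orbits of $W^u$ with $u>0$. Near the origin they have $w,w'>0$. Differentiation of Eqs. (1) gives

$$n'''=(4-12n)n'-2ww',\qquad w'''=(s-gn)w'-gwn'. \tag{8}$$

By the maximum principle, if $n'>0$ at one point near the origin, then $n'>0$ at all earlier points. Let $\mathcal A$ be the set of $\omega$ for which $w'$ has a first zero $x_1$ and $n'>0$ on $(-\infty,x_1)$. It has three properties.

1. If $\omega\in\mathcal A$ and $n'(x_1)>0$, then $\omega$ is an interior point. Indeed, by Eq. (8) a double zero of $w'$ would be a strict local maximum, so the zero is simple.

2. The set $\mathcal A$ contains all large $\omega$ and is bounded below. As $\omega\to\infty$ the orbit approaches $\Gamma_0$, and a multiple of $w$ approaches the solution $\psi\sim e^{\kappa x}$ $(x\to-\infty)$ of $\psi''=q\psi$. If $\psi'>0$ for all $x<0$, then $\psi'(0)=(s-\ell^2)\int_{-\infty}^0\psi\operatorname{sech}^\ell x\,dx<0$, which is absurd. So $\psi'$ has a first zero at negative $x$, simple as above. As $\omega\to-\infty$, we have $n'<0$ already near the origin.

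3. The set $\mathcal A$ is closed. A limit orbit has $n',w'\ge0$ up to the limit of $x_1$, and $n\le1$ there by Eq. (5). If this limit were infinite, the orbit would tend to an equilibrium with $w>0$. Such an equilibrium has $H=-2n^2(1-n)<0$, whereas $H=0$ on $W^u$. An earlier zero of $n'$ or $w'$ would, by Eq. (8), be an equilibrium, which is also impossible.

Let $[\omega_*,\infty)$ be the unbounded component of $\mathcal A$. At $\omega_*$ both $n'$ and $w'$ vanish at $x_1$, which we move to $0$. By reversibility this orbit is an even positive solitary wave $\Gamma_*$. Both second derivatives are negative at $0$. If one vanished, the corresponding fourth derivative would be positive by Eq. (8), contradicting monotonicity.

Let $\Sigma_*=\{n'=0\}$ near the crest of $\Gamma_*$, again with coordinates $(z,h)$. The orbit with label $\omega$ meets it at $z=\zeta(\omega)=(\zeta_1,\zeta_2)$. Near $\omega_*$, we have $\omega\in\mathcal A$ exactly when $\zeta_2\le0$. Since $W^u$ is analytic, $\zeta_2$ has an isolated zero at $\omega_*$ and changes sign there.

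Moreover, $\zeta_1'(\omega_*)\ne0$. Otherwise the variation $(\delta n,\delta w)$ along $W^u\cap\Sigma_*$ would satisfy $\delta n'(0)=\delta w(0)=0$, and also $\delta n(0)=0$ because $\delta H=0$. Write $\delta n=k_1n'$ and $\delta w=k_2w'$. Integration by parts with Eq. (8) yields

$$\int_{-\infty}^0\Big[n'^2k_1'^2+\frac2gw'^2k_2'^2+2ww'n'(k_1-k_2)^2\Big]dx=0 .$$

So $k_1=k_2$ is constant, and the constant is zero because $n''(0)\neq0$. This is impossible for a nontrivial variation.

Consequently, for a small interval $\Omega$ centred at $\omega_*$, the map

$$\Phi(\omega,\omega')=\zeta(\omega)-\bar\zeta(\omega')$$

has degree $\pm1$ on $\Omega^2$.

*The function $G$ for $\kappa\le2$.* Follow the point $(z,h)\in\Sigma$ for a fixed large time, and denote its unstable coordinates by $u(z,h)$ and $U(z,h)$. They are respectively odd and even in $z$.

By Eq. (6), $K^{-1}\equiv\partial_hU(0,0)<0$. Thus $U=0$ defines a smooth even function $h=S(z)$. Put $u_0(z)=u(z,S(z))$. Its linear part $\lambda(z)$ is nonzero, and vanishes on the initial data of the solution of $\psi''=q\psi$ that decays at $+\infty$.

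Define $h=G(z,\omega)$ by $U(z,h)=F_\omega(u(z,h))$. The contraction principle applies because $F_\omega$ is Lipschitz and $\partial_hu=O(|z|)$. The same estimates give $u(z,G)=u_0(1+O(|z|))$. Therefore, as $z\to0$,

$$G(z,\omega)=S(z)+\big(K_\omega+o(1)\big)\,\Theta(u_0(z)), \tag{9}$$

where

$$\Theta(u)=|u|^r,\ \ K_\omega=K\omega\quad(c=0);\qquad \Theta(u)=|u|^r\ln|u|,\ \ K_\omega=Kc/\kappa\quad(c\ne0).$$

Since $H=0$ on the stable manifold, $G\neq0$ implies $u\neq0$.

*Symbolic dynamics.* We build orbit segments, called links, that run between $\Sigma_*$ and $\Sigma_*$ up to the symmetry $w\to-w$. A link with labels $\omega',\omega\in\Omega$ will start at $\pm\bar\zeta(\omega')+o(1)$ and end at $\pm\zeta(\omega)+o(1)$, by the passage property and reversibility.

A *direct link*, of the kind used in Ref. [14], passes through the point $X$ near the origin determined by

$$(u,U)(X)=(a,F_\omega(a)),\qquad (u,U)(\bar X)=(\pm a,F_{\omega'}(a)),\qquad 0<a\le a_0 .$$

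By Eq. (6), its energy has the sign $\mp$ if $\kappa<2$. We show in Section 4(D) that $\omega_*>0$ for $\kappa>1$. Hence for $\kappa=2$ the upper sign gives negative energy, and for $\kappa>2$ both signs do.

An *indirect link* consists of the forward orbit of $(z,G(z,\omega))$ and the backward orbit of $(z,G(\bar z,\omega'))$, with $z$ in the wedge. The halves form one orbit of energy $h$ when

$$G(z,\omega)-h=0,\qquad G(z,\omega)-G(\bar z,\omega')=0. \tag{10}$$

We choose two kinds of link whose energies have the same sign. For $\kappa>2$ these are the two direct links, and no further condition is needed. For $\kappa\le2$ we assume (S), and take the indirect link and one direct link. At $\kappa=2$ this requires $G<0$, which will be the case.

Fix $\Omega$. Take $a_0$ and $\tau_0$ so small that the endpoint errors are less than a third of the minimum of $|\Phi|$ on the boundary of $\Omega^2$. Next fix a small $h\neq0$ of the common sign. Finally impose small lower cutoffs $a\ge a_1$ and $\tau\ge\tau_1$.

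For a direct link, $H-h$ now has opposite signs at $a_1$ and $a_0$. For an indirect link, each function in Eq. (10) has opposite signs on one pair of opposite sides of the truncated wedge. These statements hold for all labels.

Given a cyclic word of $j$ links, take as unknowns the labels and the parameter $a$ or $z$ of each link. Impose the equations just described, together with the matching of consecutive endpoints up to the symmetry. The matching equations read $\Phi(\omega_i,\omega'_{i+1})+\text{error}=0$.

We may remove the errors by a homotopy, and then freeze the labels in the link equations, without creating a zero on the boundary. The resulting product map has degree $\pm1$. Every word is therefore realized by a periodic orbit of energy $h$, which closes after one or two rounds.

The links of the two kinds form disjoint compact sets of orbit segments, of duration at most some $T_1$. Since $\Sigma_*$ is transversal to the flow, orbits that stay uniformly close pass through links of the same kinds. We thus have $2^j$ orbits that are separated, by a distance independent of $j$, within time $jT_1$. The entropy is at least $(\ln2)/T_1$.

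## 4. Evaluation of the splitting

Write $S=S_2+S_4+O(|z|^6)$, with $S_j$ homogeneous of degree $j$. The solution with data $z=\sigma z_0$, $h=S(\sigma z_0)$ has the expansion

$$n=n_0+\sigma^2n_2+\sigma^4n_4+\dots,\qquad w=\sigma w_1+\sigma^3w_3+\dots,$$

$$w_1''=qw_1,\qquad Ln_2=w_1^2,\qquad w_3''-qw_3=-gn_2w_1. \tag{11}$$

If $j\operatorname{Re}\kappa<2$, the coefficient of $\sigma^j$ and its derivative are $O(e^{(j\operatorname{Re}\kappa+\epsilon)x})$ as $x\to+\infty$, for any $\epsilon>0$. In particular they are $o(e^{2x})$.

For $s\le0$ this holds because the orbits lie on the centre-stable manifold. For $s>0$, every resonant monomial in $U'$ without a factor $U$ has degree at least $r$ in $u$. Thus $U$ remains zero to all orders $j<r$, and the bound follows by induction from the other three equations.

### (A) Quadratic terms ($s<1$)

At order $\sigma^2$, Eq. (4) reads

$$S_2=n_0'n_2'-n_0''n_2+n_0w_1^2+(w_1'^2-sw_1^2)/g .$$

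Only the last term survives as $x\to+\infty$. The Legendre solutions $\psi_\pm=\Gamma(1\mp\kappa)P_\ell^{\pm\kappa}(y)$ behave there as $e^{\pm\kappa x}$. Hence

$$S_2(z)=\frac1g\big[w\psi_+'(0)-w'\psi_+(0)\big]\big[w\psi_-'(0)-w'\psi_-(0)\big]. \tag{12}$$

We use the values [19]

$$P_\ell^\mu(0)=\frac{2^\mu\,\Gamma(\frac{\ell+\mu+1}2)}{\sqrt\pi\,\Gamma(\frac{\ell-\mu+2}2)}\cos\frac{\pi(\ell+\mu)}2,\qquad \frac{dP_\ell^{\mu}}{dy}(0)=\frac{2^{\mu+1}\,\Gamma(\frac{\ell+\mu+2}2)}{\sqrt\pi\,\Gamma(\frac{\ell-\mu+1}2)}\sin\frac{\pi(\ell+\mu)}2 .$$

They give

$$S_2(z)-S_2(\bar z)=-\frac{4\kappa\sin\pi\ell}{g\sin\pi\kappa}\,ww', \tag{13}$$

with the obvious limit at $\kappa=0$. They also show that, for $0<\kappa<\ell$, $P_\ell^{\pm\kappa}$ is even or odd exactly when $\ell\pm\kappa$ is an integer.

### (B) Quartic terms ($\ell=2,3,\dots$ and $s<1/4$)

Now the right side of Eq. (13) vanishes. As in the theory of higher variational equations [6,8], the next obstruction is a residue.

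Let $t=x-i\pi/2$, so that $n_0=-1/\sinh^2t$. The equation $\psi''=q\psi$ has solutions $f_1=t^{-\ell}(1+\dots)$ and $f_2=t^{\ell+1}(1+\dots)$, where the brackets are even in $t$. Let $Y=O(t^3)$ be the odd solution of $LY=f_1f_2$, and define

$$R(s)=\operatorname{Res}_{t=0}f_1^2Y. \tag{14}$$

The exponents of $L$ at $t=0$ are $-3$ and $4$, the first belonging to $n_0'$. Since $gn_0'\psi^2=(\psi'^2-q\psi^2)'$ has no residue, all solutions of $Ln_2=\psi^2$ are meromorphic. For $\psi=af_1+bf_2$, parity and the symmetry of $L$ under the residue pairing give

$$\operatorname{Res}n_2\psi^2=4a^3bR(s).$$

Let $s\ne0$ and take $w_1=\psi=\psi_+$, with possibly complex data $z_0$. Here $\psi=e^{\kappa x}P(y)$, where $P$ is a polynomial with

$$P(1)=1,\qquad P(-1)=\prod_{m=1}^\ell\frac{\kappa+m}{\kappa-m}.$$

The Wronskian of $\psi(x)$ and $\psi(i\pi-x)$ gives

$$(2\ell+1)\,ab=(-1)^\ell\kappa e^{i\pi\kappa}P(-1)\ne0 . \tag{15}$$

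Because $S_2(z_0)=S_2(\bar z_0)$, we have $n_2=o(e^{2|x|})$ at both ends. Near each end, $n_2$ is therefore $e^{2\kappa x}$ times a power series in $e^{\mp2x}$, plus a multiple of $n_0'$. So $n_2(x+i\pi)-e^{2\pi i\kappa}n_2(x)$ is a multiple of $n_0'$ everywhere. A shift of $x$ of order $\sigma^2$, which does not affect the energy, removes this multiple. The $n_0'$ terms then disappear at both ends.

With $[\cdots]$ denoting power series in $e^{\mp2x}$, we have near $\pm\infty$

$$w_3=e^{3\kappa x}[\cdots]+a_\pm\psi_++b_\pm\psi_-,\qquad \psi w_3'-\psi'w_3=e^{4\kappa x}[\cdots]-2\kappa b_\pm . \tag{16}$$

The coefficient of $\sigma^4$ in $H$ is

$$n_0'n_4'-n_0''n_4+\tfrac12n_2'^2+(6n_0-2)n_2^2+n_2\psi^2+\frac2g(\psi'w_3'-q\psi w_3).$$

The terms in $n_4$ vanish at $+\infty$ when this coefficient equals $S_4(z_0)$, and at $-\infty$ when it equals $S_4(\bar z_0)$. Since $\psi_+\psi_-\to1$ at both ends, the constant terms give

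$$S_4(z_0)=-4sb_+/g,\qquad S_4(\bar z_0)=-4sb_-/g .$$

Now integrate $(\psi w_3'-\psi'w_3)'=-gn_2\psi^2$ around a long rectangle of height $i\pi$. By Eq. (16),

$$2\kappa(e^{4\pi i\kappa}-1)(b_+-b_-)=-2\pi ig\operatorname{Res}n_2\psi^2 .$$

Hence

$$S_4(z_0)-S_4(\bar z_0)=\frac{16\pi i\kappa\,a^3b}{e^{4\pi i\kappa}-1}\,R(s). \tag{17}$$

Thus $R(s)\neq0$ implies $S_4(z)\not\equiv S_4(\bar z)$. This remains true at $s=0$. The centre-stable manifold depends smoothly on $s$, so otherwise the left side of Eq. (17) would be $O(s)$. But $a$ has a nonzero limit, so by Eq. (15) the right side is of exact order $\kappa$.

### (C) Sign of the residue

We prove that $R(s)>0$ for every integer $\ell\ge2$ and all $s\le1/4$.

For an even polynomial probability density $\phi(y)$ on $[-1,1]$ that vanishes at $\pm1$, let $Q(\phi)=\int\phi L^{-1}\phi\,dx$. Here $L$ is inverted on even decaying functions. The functions $(1-y^2)P_j''(y)$, $j\ge2$, form a complete orthogonal system, and $L$ multiplies them by $[j(j+1)-12]n_0$. Therefore

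$$Q(\phi)=\sum_{j=2,4,\dots}\frac{(2j+1)(j-2)!}{2(j+2)!}\,\frac{\big(\int\phi P_j''dy\big)^2}{j(j+1)-12}\ \ge\ -\frac5{32}+\frac1{640}\Big(\int\phi P_4''dy\Big)^2. \tag{18}$$

*Values at the bound states.* For $s=m^2$, $1\le m\le\ell$, the solution $f_1$ is a multiple of $P_\ell^m(y)$. The normalization integral of $P_\ell^m$ gives $f_1^2=Z_m\phi_m$, where $\phi_m$ is a probability density and

$$Z_m=\frac{2(-1)^m(\ell-m)!(\ell+m)!}{(2\ell+1)d^2},\qquad d=(2\ell-1)!! .$$

The integral formula for Jacobi functions of the second kind [20] gives $f_1f_2=\int_{-1}^1\phi_m(y')\,dy'/(y-y')$. Define $Q_m$ by $R(m^2)=-Z_mQ_m$.

For $m\ge2$, $\phi_m$ is divisible by $(1-y^2)^2$, so $L^{-1}\phi_m$ is a polynomial divisible by $1-y^2$. Evaluating $\operatorname{Res}f_1f_2L^{-1}\phi_m$ at $y=\infty$, with $dt=dy/(1-y^2)$, gives $Q_m=Q(\phi_m)$.

For $m=1$ we first subtract from $\phi_1$ the multiple $c_1n_0$, $c_1>0$, that restores this divisibility. It does not contribute to Eq. (14), since $Y=O(t^3)$. Using $L(xn_0'+2n_0)=-8n_0$, and integrating by parts with $gn_0'\psi^2=(\psi'^2-q\psi^2)'$, we find

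$$Q_1-Q(\phi_1)=\frac{c_1}8\int\phi_1(xn_0'+2n_0)\,dx=\frac{c_1}{4g}\int\phi_1dx>0 .$$

So $Q_m\ge-5/32$ for every $m$.

*Leading coefficient.* In the Frobenius series, the term of relative order $t^{2i}$ has degree at most $i$ in $s$. Hence $R$ is a polynomial of degree at most $\ell-2$, and its top term is found by replacing $n_0$ with $-t^{-2}$ and $L$ with $-\partial_t^2+12t^{-2}$.

Products of two solutions satisfy $\eta'''=4q\eta'+2q'\eta$. The coefficients $\eta_k$ of $t^{2k}$ in $f_1^2$ and $f_1f_2$ then obey

$$\eta_{k+1}=\frac{-2ks\,\eta_k}{(2k+1)[g-k(k+1)]},\qquad \eta_{-\ell}=\eta_{1/2}=1 .$$

With $\pi_j=\eta_{-j}\eta_{j-3/2}$, the top term of $R$ is

$$\sum_{j=2}^\ell\frac{\pi_j}{(5-2j)(2j+2)}\equiv(1-\theta)\frac{\pi_2}6,\qquad \pi_2=\frac{3g(g-2)}{8d^2}(-s)^{\ell-2}. \tag{19}$$

For $2\le j<\ell$,

$$\frac{\pi_{j+1}}{\pi_j}=\frac{(2j+1)(2j-3)}{(2j+2)(2j-2)}\cdot\frac{g-j(j+1)}{g-(j-\frac32)(j-\frac12)} .$$

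Both factors lie in $(0,1)$. The first equals $5/12$ for $j=2$ and $21/32$ for $j=3$. Since $(2j-5)(j+1)\ge2(j-1)(j-2)$ for $j\ge3$,

$$0\le\theta\le\frac54\Big[\frac14+\frac{21}{32}\sum_{j\ge4}\frac1{2(j-1)(j-2)}\Big]=\frac{265}{512}<\frac59 . \tag{20}$$

*Interpolation.* Let $\mu_m=m^2/\sum_{i=1}^\ell i^2$ and $\tilde\mu_m=\mu_m(1+32Q_m/5)\ge0$. Lagrange's formula gives

$$\frac{R(s)}{\prod_{m=1}^\ell(m^2-s)}=\frac{2g}{3d^2}\sum_{m=1}^\ell\frac{\mu_mQ_m}{m^2-s}=\frac{5g}{48d^2}\sum_{m=1}^\ell\frac{\tilde\mu_m-\mu_m}{m^2-s}. \tag{21}$$

Expand at $s=\infty$, using Eqs. (19) and (20) and $\sum m^2\mu_m=(3g-1)/5$. We obtain

$$\sum\tilde\mu_m=1,\qquad \sum m^2\tilde\mu_m=1+\tfrac35\theta(g-2)<\tfrac13(g+1).$$

A telescoping sum gives $\sum\mu_m/(m^2-\frac14)=12/(4g+1)$.

For $s\le1/4$, the quantity $1/(m^2-s)$ is a convex function of $m^2$ and a concave function of $1/(m^2-\frac14)$. Two applications of Jensen's inequality give

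$$\sum\frac{\tilde\mu_m}{m^2-s}>\frac1{\frac13(g+1)-s}\ge\sum\frac{\mu_m}{m^2-s}.$$

By Eq. (21), $R(s)>0$.

### (D) The constants $\omega_*$ and $c$

If $c=0$, then $W^u$ contains the orbit $U=0$, $u=e^{\kappa x}$. On it $n$ is a smooth even function of $u$ and $w$ is a smooth odd one. Equations (1) give $(4-4s)n=u^2+O(u^4)$. This is impossible for $\kappa=1$, so $c\neq0$ there.

For $\kappa>1$ we have $c=0$, and every orbit with $\omega\le0$ starts with $n<0$. Hence $\omega_*>0$.

For $\kappa<1$, let $\chi=\ln[(4-4s)n/w^2]$. Equations (1) imply

$$(nw^2\chi')'=nw^2\Big[(4-4s)(1-e^{-\chi})+(2g-6)n+2\Big(s-\frac{w'^2}{w^2}\Big)\Big]. \tag{22}$$

On the orbit $U=0$ we have $\chi=\chi_2u^2+O(u^4)$ and $s-w'^2/w^2=gn/2+O(u^4)$. Equation (22) then requires

$$(16s-4)\chi_2=\frac{3(g-2)}{4-4s}.$$

So $c\ne0$ when $\kappa=1/2$ and $g\ne2$.

If $1/2<\kappa<1$ and $g\ge6$, then $\chi_2>0$. Were this orbit $\Gamma_*$, the function $\chi$ would tend to zero at both ends and have a positive maximum. On $\Gamma_*$, however, $|w'|<\kappa w$, because $w$ is the convolution of $gnw>0$ with $e^{-\kappa|x|}/2\kappa$. The right side of Eq. (22) would be positive at the maximum, a contradiction. Thus $\omega_*\neq0$.

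For small $\Omega$ we therefore have $K_\omega\ne0$ in three cases: $1\le\kappa\le2$; $\kappa=1/2$ with $g\ne2$; and $1/2<\kappa<1$ with $g\ge6$.

## 5. Chaotic parameter regimes

We use the parameters of Ref. [1]: the ratio $\alpha$ of the electron plasma frequency to the gyro-frequency, the plasma beta $\beta$, the Mach number $M$ and the normalized shift $\Lambda$. Put

$$\nu=\frac CD=\frac{3\alpha^2\beta(3+2\beta)}{(2+\alpha^2)|3-\alpha^2|},\qquad \Delta=\frac{(1+\alpha^2)(3+2\beta)}{(2+\alpha^2)(1+\beta)} .$$

For $M^2\ne1$, Eq. (3) becomes

$$g=-\frac{12p}\nu,\qquad s=\frac{4p\,[\Lambda\Delta-2(1-M^2)_+]}{\nu\,|1-M^2|}. \tag{23}$$

For the K–dV model, $1-M^2$ is to be replaced by $2(1-M)$.

### (A) Negative dispersion ($\alpha^2<3$)

Let $s<\ell^2$, $g\neq2$ and $(g,s)\neq(12,4)$. The range $\kappa>2$ was settled in Section 3(B). We verify (S) in the four remaining cases. In the first three, the wedge is a narrow sector $|\rho|\le\delta\tau$. The interval $\Omega$ and the height $\tau_0$ are always chosen after $\delta$.

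**(a)** *$s<1$, $\ell$ is not an integer, and $S_2$ is nonzero on some coordinate axis.* Then $G=S_2+o(|z|^2)$, and Eq. (13) gives (S) about that axis. By Eq. (12), $S_2$ can vanish on both axes only if $\kappa>0$ and both $\ell\pm\kappa$ are integers. This forces $\kappa=1/2$ and falls under (d).

**(b)** *$s<1$ and $\ell\ge2$ is an integer.* Now $S_2(z)=S_2(\bar z)$, and $S_2$ is nonzero on some axis, which fixes the sign of $G$.

For $s<1/4$ we have $G=S_2+S_4+o(|z|^4)$. By Sections 4(B) and 4(C), $S_4(z)-S_4(\bar z)$ is a nonzero polynomial, and we choose the edge to avoid its zeros.

For $1/4\le s<1$, the last term of Eq. (9) dominates $|z|^4$. Since $\ell-\kappa$ is not an integer, both coefficients of $\lambda$ are nonzero. So $|\lambda(z)/\lambda(\bar z)|$ is a constant different from $1$ on the edge, and (S) follows.

**(c)** *$1\le\kappa\le2$ and $\ell-\kappa$ is not an integer.* Here $G\sim K_\omega\Theta(\lambda(z))$ on the sector, and the last argument applies again.

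**(d)** *$\ell-\kappa$ is an integer, and either $1\le\kappa\le2$ or $\kappa=1/2$.* The decaying solution $\psi_-$ is even or odd. We take the axis containing its data as the $\rho$ axis.

The stable manifold of the origin meets $\Sigma$ in an analytic curve $\tau=f(\rho)$, with $f$ odd and $f'(0)=0$. Both $u_0$ and $S$ vanish on this curve, so

$$u_0=(\lambda_0+o(1))(\tau-f),\qquad S=(\tau-f)\big(k\rho+k'\tau+O(|z|^3)\big),\qquad \lambda_0\neq0 .$$

Here $k\ne0$. Indeed, on $U=0$ the energy equals $u$ times a function whose $v$ derivative is close to $-4s/g$, and $z\mapsto(u,v)$ is locally invertible. For $\kappa=1/2$, Eq. (12) gives $k'=0$.

Let $\rho_1(\tau)=|\Theta(\tau)|/\tau$. For $z\to0$ with $\rho=O(\rho_1)$ and $|f|\le\tau/2$, Eq. (9) becomes

$$G=K_\omega|\lambda_0|^r\Theta(\tau)\Big[\Big(1-\frac f\tau\Big)^r+k_\omega\Big(1-\frac f\tau\Big)\frac\rho{\rho_1}+o(1)\Big],\qquad k_\omega\ne0 .$$

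If $\kappa<2$ and $f(\rho_1)=O(\tau)$, take $\rho_0=\delta\rho_1$. The bracket is close to $1$ on the wedge and equals $1\pm k_\omega\delta+O(\delta^3)+o(1)$ on the edges. This gives (S).

Otherwise, if $f\sim f_0\rho^m$ with $f_0\neq0$, take $\rho_0=\delta\tau^{1/m}=o(\rho_1)$. The bracket tends to $(1\mp f_0\delta^m)^r$ on the edges, and (S) holds again.

It remains to exclude $f\equiv0$ when $\kappa=2$ and $\ell\ge4$. In that event the $\rho$ axis would carry a family of symmetric homoclinic orbits. The functions $n_2$ and $w_3$ in Eq. (11) would then decay at both ends, so $\int n_2w_1^2dx=0$, that is, $Q(\phi_2)=0$. But $\int y^2\phi_2dy=(2g-9)/(4g-3)$, and hence

$$\int\phi_2P_4''dy=\frac{75(g-6)}{4g-3}>10\qquad(g>12).$$

By Eq. (18), $Q(\phi_2)>0$, a contradiction. At $g=12$ the integral equals $10$ and $Q(\phi_2)=0$, as integrability requires.

For $\kappa=2$, cases (c) and (d) both give $G<0$, because $K<0$ and $\omega_*>0$. This completes the proof of (II).

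In plasma terms, let $\ell(\ell+1)=12/\nu$. Exclude the integrable cases $\nu=6$ and $\nu=1$, $\Lambda\Delta=1-M^2$. The stationary waves are then chaotic whenever $M^2\neq1$ and

$$\Lambda\Delta>2(1-M^2)_+-\frac{3\ell}{\ell+1}\,|1-M^2| . \tag{24}$$

For $\nu\le2$ this condition is also necessary, by (I). In a low-$\beta$ plasma, $\nu\le2$ holds unless $\alpha^2$ is close to $3$.

### (B) Positive dispersion ($\alpha^2>3$)

Here $g<0$, so $\ell$ is not an integer and may be complex. For $s<0$, Eq. (12) shows that $S_2$ is negative definite, and the right side of Eq. (13) is not identically zero. Condition (S) holds on a sector, which proves (III).

Together with (I), this shows that the stationary waves are chaotic if and only if

$$M^2\ne1\qquad\text{and}\qquad\Lambda\Delta<2(1-M^2)_+ . \tag{25}$$

When Eq. (25) fails, every bounded stationary wave has $E\equiv0$.

## 6. Conclusions

We have found the exact threshold for the existence of bounded solutions of Eqs. (2) that carry an upper-hybrid field. For positive dispersion it is also the exact threshold of chaos, Eq. (25). For negative dispersion with $C\le2D$ the two thresholds again coincide and are given by Eq. (24). The sole exception is the separable case $A=B$, $C=D$.

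For negative dispersion with $C>2D$ and $C\ne6D$, Eq. (24) remains sufficient for chaos. We have not decided the region $0<g<6$, $\ell^2\le s<2g/3$. It has width at most $1/3$ in $s$, and its lower boundary contains the third integrable case, $(g,s)=(3/4,1/4)$. The stability of the chaotic waves under the time-dependent equations also remains to be studied.
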